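\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Corollary \ref{cor:main}}
\newtheorem*{introC}{Theorem \ref{thm:words}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newcommand{\Lf}{\mathrm{left}}
\newcommand{\Rt}{\mathrm{right}}
\newcommand{\Tp}{\mathrm{top}}
\newcommand{\Bt}{\mathrm{bot}}
\newcommand{\mc}{\mathcal}

\begin{document}
\title{Smale flows, templates, and word equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm that decides whether two one-dimensional saddle basic sets of flows on 3-manifolds have topologically equivalent neighborhoods. Equivalently, it decides whether two geometric types in the sense of B\'eguin--Bonatti describe the same germ, or whether two abstract Birman--Williams templates differ by split and slide moves. This is the counterpart for flows of B\'eguin's algorithm for surface diffeomorphisms. To obtain it we describe equivalences by word equations with morphisms, show that all solutions have low factor complexity, and prove that such equations are decidable.
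\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
Let $\Lambda$ be a one-dimensional basic set of saddle type for a flow on a 3-manifold. The suspended horseshoe is the standard example, and such sets carry all the chaotic dynamics of a \emph{Smale flow}. Two of them have \emph{equivalent germs} if a homeomorphism between neighborhoods carries one to the other and carries oriented orbits to oriented orbits.

In the 1970s, Bowen showed that the flow on $\Lambda$ is the suspension of a shift of finite type \cite{Bow72}, and Franks later classified these suspensions \cite{Fra84}. The suspension forgets the order of the points of $\Lambda$ along stable and unstable manifolds. Birman and Williams retained this order in a branched surface called a \emph{template} \cite{BW83}. One basic set has infinitely many templates, related by \emph{split} and \emph{slide} moves, and various invariants of these moves have been found \cite{GHS97,Sul98,KSS03}.

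For surface diffeomorphisms, Bonatti and Langevin described a saddle set by the \emph{geometric type} of a Markov partition \cite{BL98}. B\'eguin completed their classification with an algorithm deciding whether two geometric types describe the same saddle set \cite{Beg04}, which Cruz Diaz has applied to pseudo-Anosov maps \cite{Cru24}.

B\'eguin and Bonatti carried the first half of this theory over to flows \cite{BB02}. They proved that the geometric type determines the germ, and that the germ of a basic set has a canonical neighborhood, its \emph{model}. Yu showed that two templates have equivalent germs exactly when they are related by template moves \cite[Theorem 3.3]{Yu12}. To our knowledge, the second half has remained open: no algorithm was known for comparing two geometric types of flows. Iakovoglou poses the corresponding problem for Anosov flows in \cite[Question 1.2]{Iak22}.

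B\'eguin's algorithm constructs a canonical finite family of Markov partitions. A flow need not have one. For example, every mapping class of a convex cocompact hyperbolic surface induces a self-equivalence of the basic set of its geodesic flow. If the surface has a pseudo-Anosov class, then every Markov partition has an infinite orbit.

\subsection{Summary of results}
Our main result solves the problem for saddle sets whose stable and unstable laminations have no isolated leaves. We do not assume transitivity.

\begin{introA}
There is an algorithm which, given two geometric types without isolated leaves, decides whether their germs are equivalent.
\end{introA}

A saddle basic set has isolated leaves only if it is a single closed orbit. Hence we obtain the following.

\begin{introB}
Each of the following is decidable:
\begin{itemize}
\item whether two one-dimensional saddle basic sets of nonsingular Smale flows on closed orientable 3-manifolds, given by geometric types, have equivalent germs;
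\item whether their B\'eguin--Bonatti models are topologically equivalent;
\item whether two abstract templates of basic sets are related by split and slide moves.
\end{itemize}
\end{introB}

These statements concern neighborhoods, and do not involve an embedding in an ambient manifold. See Section \ref{sec:questions}.

The example above shows that equivalences between two fixed geometric types can be arbitrarily complicated. We bound the complexity of the simplest one. An equivalence is determined by the itineraries, in one Markov partition, of the corners of the other. We show that these itineraries are the solutions of a system of word equations involving morphisms. Word equations are decidable by work of Makanin and Schulz \cite{Mak77,Sch92}, but with unrestricted morphisms they contain the Post correspondence problem. In our case the morphisms can be decoded, and the Markov property forces the itineraries to be \emph{sparse} (Definition \ref{def:sparse}). This turns out to be enough.

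\begin{introC}
Given a system and a number $K$, one can compute $L$ with the following property. If the system has a $K$-sparse solution of total length greater than $L$, then it has a shorter solution.
\end{introC}

The first step of its proof is modeled on Bulitko's bound for the exponent of periodicity, as used in \cite{Mak77,Sch92}. The second cuts words at special factors, as in \cite{Cas96}, and compares different scales, as in \cite{Pla04}. It amounts to finding a repetition in a splitting sequence of train tracks. Periodic splitting sequences appear in work of Agol \cite{Ago11}, and in work of Landry and Tsang \cite{LT23} where, as here, no invariant measure governs the splitting. On the geometric side, our \emph{pivots} are modeled on the common corners of adjacent lozenges studied by Fenley \cite{Fen98}.

\subsection{Outline of paper}
Section \ref{sec:words} deals only with words and proves Theorem \ref{thm:words}. In Section \ref{sec:types} we restate equivalence of germs symbolically. In Section \ref{sec:rect} we describe large rectangles by rewriting pairs of words. In Section \ref{sec:markov} we study how the rectangles of one Markov partition look in another. In Section \ref{sec:decide} we write down the equations and prove Theorem \ref{thm:main}. Section \ref{sec:questions} lists some questions.

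\medskip
\noindent\textbf{Notational conventions.}
\begin{itemize}
\item A quantity is \textbf{bounded} if an upper bound can be computed from the input. The input is the system and $K$ in Section \ref{sec:words}, and the two geometric types afterward.
\item Paths and cycles are directed, and paths are regarded as words in the edges. A \textbf{factor} is a subword of consecutive letters.
\item In a bi-infinite word $\alpha.\xi$, the first letter of $\xi$ has index $0$.
\end{itemize}

\section{Sparse words and word equations}\label{sec:words}

\subsection{Review: runs}
A \textbf{run} of \textbf{period} $q$ in a word is a maximal occurrence of a factor with least period $q$ and length at least $2q$. Its \textbf{exponent} is its length divided by $q$. By the theorem of Fine and Wilf \cite{FW65}, a word with periods $q,q'$ and length at least $q+q'$ has period $\gcd(q,q')$. Hence distinct runs of periods $q,q'$ overlap in fewer than $q+q'$ letters. Among three intervals through a point, one is covered by the other two. Therefore
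\begin{equation}\label{eq:tworuns}
\text{a position lies in at most two runs of period $\le t$ and length $\ge 4t$.}
\end{equation}

\begin{definition}[Sparse words]\label{def:sparse}
Let $K\ge4$. A word is \textbf{$K$-sparse} if
\begin{itemize}
\item[(S1)] for each $n\ge1$ it has at most $Kn$ distinct factors of length $n$, and
\item[(S2)] for each $t$, at most $K$ distinct words occur in it as runs of period at most $t$ and length at least $Kt$.
\end{itemize}
We say \textbf{sparse} when $K$ is bounded.
\end{definition}

Factors of sparse words are sparse, and so are products of boundedly many sparse words. Indeed, any new factor or run touches an end or a junction, and \eqref{eq:tworuns} applies.

\subsection{Systems}

\begin{definition}[Systems]
A \textbf{system} over a finite alphabet $\mc A$ consists of finitely many word variables and finitely many conditions of the following kinds:
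\begin{itemize}
\item $X$ belongs to a given regular language;
\item $X=YZ$;
\item $X=\varphi(Z)$, and all two-letter factors of $Z$ are on a given list.
\end{itemize}
Here $\varphi$ is a morphism or antimorphism taking letters to nonempty words. We require it to be \textbf{decodable}: either the allowed successors of each letter have distinct images of equal length, or the allowed predecessors of each letter do. A solution is $K$-sparse if all of its words are.
\end{definition}

\begin{lemma}\label{lem:decode}
Suppose that $X=\varphi(Z)$ with $\varphi$ decodable.
\begin{enumerate}
\item[(a)] There are a bounded $C$ and a partial matching between the runs of $Z$ and of $X$, such that all runs of exponent at least $C$ are matched. If a run of $Z$ with repeating word $U$ is matched to a run of $X$ of period $q$, then its image lies in that run and misses at most $Cq$ of its letters. Moreover $|\varphi(U)|=cq$ for an integer $c\le C$.
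\item[(b)] If $X$ is sparse, then so is $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reversing words if necessary, assume that $\varphi$ is a morphism and the condition holds for successors.

(a) Fix a run of $X$ of period $q$. Pair each letter of $Z$ whose image lies in the run with the position modulo $q$ at which that image ends. Each pair determines the next. So after at most $|\mc A|q$ letters the pairs repeat, with period at most $|\mc A|q$. If the exponent is large, this gives a run of $Z$. By Fine--Wilf, $q$ divides $|\varphi(U)|$, so the image of that run stays in the given one. The bounds follow.

Conversely, the image of a run of $Z$ with large exponent lies in a unique run of $X$, whose period divides $|\varphi(U)|$. The run of $Z$ just constructed from it overlaps the given one in more than the sum of their periods, so the two coincide.

(b) A factor of $Z$ of length $n$ is determined by its first letter and a factor of $X$ of length a bounded multiple of $n$, or a shorter suffix of $X$. This gives (S1). A matched run of $Z$ is determined by the word of its partner, the first letter whose image lies in the partner, and the bounded offset of that image. This gives (S2).
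\end{proof}

\subsection{Shortening sparse solutions}

\begin{theorem}\label{thm:words}
Given a system and a number $K$, one can compute $L$ with the following property. If the system has a $K$-sparse solution of total length greater than $L$, then it has a shorter solution.
\end{theorem}

\begin{proof}
Let $r$ be the number of variables. Fix a morphism to a finite monoid, of order $\mu$, which recognizes all the regular conditions, including the lists of allowed factors. Consider a $K$-sparse solution.

\emph{Step 1: either all exponents are bounded, or there is a shorter solution.}
Let $C$ be large enough that Lemma \ref{lem:decode} holds and matched periods have ratio at most $C$. Put $E_1=KC^{rK}$. Form a graph whose vertices are the pairs $\omega=(X,w)$, where the word $w$ occurs in the variable $X$ as a run of exponent $e_\omega\ge E_1$. Join two vertices if they have occurrences that correspond under an equation. For $X=\varphi(Z)$ this means that they are matched. For $X=YZ$ it means that a run of $Y$ or $Z$ extends to a run of $X$ with the same period.

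Each component has at most $rK$ vertices. Otherwise take $rK+1$ vertices spanning a connected subgraph, and let $t$ be their largest period. All their periods are at least $t/C^{rK}$, so all their lengths are at least $Kt$. This contradicts (S2).

Fix a component. Each occurrence of one of its runs in an equation gives a relation
\[
e_\omega=c\,e_{\omega'},\qquad e_\omega=e_{\omega'},\qquad\text{or}\qquad e_\omega=e_{\omega'}+e_{\omega''},
\]
valid up to bounded error. The last arises when a run crosses the junction of $YZ$. A term that is not in the component is less than $E_1$, and we absorb it in the error. There is a computable finite list of the possible sets of relations. For each, the nonnegative approximate solutions form a rational polyhedron. It is the sum of a polytope and the cone on finitely many nonnegative integer solutions of the exact relations. Hence, given $N$, if some $e_\omega$ exceeds a computable bound, there is a nonzero such solution with $Nn_\omega\le e_\omega$ for all $\omega$.

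Delete $\mu!\,n_\omega$ periods from the middle of every occurrence of every run $\omega$ in the component. These runs have comparable periods, so they overlap only within boundedly many periods of their ends. For large $N$ the deletions are therefore disjoint, and the result does not depend on where in the middle of each run they are made. The exact relations say that both sides of each equation lose the same number of periods from each run. Monoid values are unchanged, since $x^{\mu+\mu!}=x^\mu$ in the monoid. So we have a shorter solution.

\emph{Step 2: if all exponents are at most $E$, then a long solution can be shortened.}
Fix a scale $t$, and let $p(n)\le rKn$ count the factors of length $n$ in the solution. Call a factor \emph{special} if it has two different one-letter extensions to the right, or is a prefix or suffix of a variable. Every factor that is not such a suffix has an extension. So at most $p(n+1)-p(n)+3r$ factors of length $n$ are special. Choose $n\in[t,2t)$ for which this number is at most $2rK+3r$.

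Cut each variable at the start of each occurrence of a special factor of length $n$, and call the resulting words \emph{blocks}. A nonempty variable shorter than $n$ is one block. We note three facts.
\begin{enumerate}
\item[(i)] Blocks have length at most $p(n)+n$. Otherwise a factor of length $n$ would recur with no special factor in between, and the word would continue periodically forever.
\item[(ii)] An interval of length $n$ contains boundedly many cuts. Indeed, two occurrences of one factor of length $n$ are at least $n/E$ apart.
\item[(iii)] For bounded $C'$, only boundedly many factors of length $C'n$ start at a cut, counting those truncated by the end of a variable. Such a factor is determined by its first $n$ letters and one choice at each cut that it contains.
\end{enumerate}

In each equation $X=YZ$ or $X=\varphi(Z)$, superimpose the cuts of $X$ and the cuts coming from the right side. Call the resulting words \emph{pieces}. By (i) and (ii), each block of $X$, and each block or image of a block on the right, is a product of boundedly many pieces.

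There are boundedly many distinct blocks and pieces. For blocks this follows from (i)--(iii). For $X=YZ$, the two sets of cuts agree except within distance $n$ of the junction. For $X=\varphi(Z)$, the subdivision of the image of a block is determined by that block and the $n$ letters on each side of it, and we apply (iii) at an earlier cut.

Enumerate the blocks and pieces as $w_1,\dots,w_k$. Let $M$ be a bounded number such that $|w_i|\le Mt$, the products above have at most $M$ terms, and $M$ exceeds the bound in (ii). Record $k$, the monoid value of each $w_i$, and all true identities which express some $w_i$ or $\varphi(w_i)$ as a product of at most $M$ of the $w_j$. There are boundedly many possible records.

Put $\lambda=M^2(r+1)+1$. Two scales $t<t'$ among the powers of $\lambda$ have the same record, with $t'$ at most a computable $L$. Suppose the total length $\ell$ exceeds $L$. Write each variable as a product of blocks at scale $t'$, and replace each block by the word with the same number at scale $t$. The recorded data imply that the result is a solution. Its total length is at most
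\[
M(\ell/t'+r)\cdot Mt\le M^2(r+1)\ell/\lambda<\ell.\qedhere
\]
\end{proof}

\section{Geometric types}\label{sec:types}

In this section we restate equivalence of germs in terms of ordered shift spaces.

\subsection{Review: geometric types and their germs}
Let $\Gamma=\{\pm1\}^2$. A \textbf{geometric type} is a finite directed graph without sources or sinks, together with a left-to-right order on the edges entering each vertex, a top-to-bottom order on the edges leaving it, and an element $\epsilon(e)\in\Gamma$ for each edge. In an orientable manifold the two signs of each $\epsilon(e)$ can be taken equal.

Take a square for each vertex. In it place disjoint horizontal strips for the outgoing edges and disjoint vertical strips for the incoming edges, in the given orders and away from the sides parallel to them. Map the horizontal strip of $e$ affinely to its vertical strip, reversing the coordinates specified by $\epsilon(e)$. The \textbf{germ} of the geometric type is the germ of the suspension of this map along its maximal invariant set. By \cite{BB02}, a saddle set of a Smale flow on an orientable 3-manifold has a Markov partition, and its germ is equivalent to the germ of the geometric type of that partition.

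The geometric type has \textbf{no isolated leaves} if every cycle contains a vertex with two incoming edges and a vertex with two outgoing edges. We assume this from now on.

To dispose of signs we pass to the \textbf{oriented cover} $G$. Its vertices are the pairs $(v,\gamma)$ with $\gamma\in\Gamma$. An edge $e$ from $v$ to $v'$ lifts to edges from $(v,\gamma)$ to $(v',\gamma\epsilon(e))$, and the orders at $(v,\gamma)$ are reversed as specified by $\gamma$. The group $\Gamma$ acts freely on $G$ by reflections.

\subsection{Leaves, segments, and neighbors}
Let $\Sigma_G$ be the space of bi-infinite paths in $G$, with shift $\sigma$. Let $\Sigma_v^-$ be the set of left-infinite paths ending at $v$, ordered from left to right by their last difference. Let $\Sigma_v^+$ be the set of right-infinite paths starting at $v$, ordered from top to bottom by their first difference. Both are Cantor sets, and $\Sigma_G$ is the disjoint union of the squares $Q_v=\Sigma_v^-\times\Sigma_v^+$. We call $\xi$ the \textbf{height} of $\alpha.\xi$. A \textbf{box} is a product of clopen intervals in some $Q_v$. An example is $[e]=\{x\mid x_0=e\}$.

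A \textbf{top edge} is the top edge leaving some vertex, and bottom, left, and right edges are defined similarly. A \textbf{top cycle} is an embedded cycle of top edges. We write $\Lf,\Rt\in\Sigma_v^-$ and $\Tp,\Bt\in\Sigma_v^+$ for the endpoints, leaving $v$ implicit. These paths are eventually periodic.

For a finite path $u$, let $*u$ and $u*$ be the cylinders of infinite paths ending and beginning with $u$. We write $u\mid u'$ if $*u$ is immediately to the left of $*u'$, and $u/u'$ if $u*$ is immediately above $u'*$. Thus
\begin{equation}\label{eq:adjacent}
u/u'\iff u=xey\text{ and }u'=xe'y',
\end{equation}
where $e$ is immediately above $e'$, $y$ consists of bottom edges, and $y'$ of top edges. There is a symmetric description of $u\mid u'$.

The \textbf{horizontal leaf} of $x\in\Sigma_G$ consists of the points that agree with $x$ at all large indices, ordered by their last difference. Its \textbf{cylinders} are the sets of points that agree from a given index on. A \textbf{segment} is an interval that is a finite union of cylinders. Vertical leaves and segments are defined symmetrically. Two points of a leaf are \textbf{neighbors} if no point lies between them.

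A point and its lower neighbor first differ at the last index where the upper point does not use a bottom edge. The same holds in the other three directions. In particular, a point with a neighbor is not periodic.

\subsection{Equivalences}
Let $H$ and $G$ be the oriented covers of two geometric types. A map is \textbf{locally increasing} if near each point it is a product of two increasing homeomorphisms, with image a box.

\begin{definition}
A \textbf{covering} is a $\Gamma$-equivariant, locally increasing map $\rho\colon\Sigma_H\to\Sigma_G$ such that $\rho(\sigma x)=\sigma^{n(x)}\rho(x)$ for a continuous function $n\colon\Sigma_H\to\mathbb Z$.
\end{definition}

The sums $n_k=\sum_{j<k}n\circ\sigma^j$ tend uniformly to $+\infty$. To see this, given $x$ and $k$, choose $y$ in the vertical leaf of $x$ so that $\sigma^kx$ and $\sigma^ky$ first differ within a fixed finite range of large indices. Then $n_k(x)=n_k(y)$. The points $\rho\sigma^kx$ and $\rho\sigma^ky$ first differ within another fixed range, while the first difference of $\rho x$ and $\rho y$ tends to infinity with $k$. These two indices differ by $n_k(x)$.

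For large $k$, the function $f=\frac1k\sum_{j<k}n_j$ therefore satisfies $n+f\circ\sigma-f=n_k/k>0$. Flowing $\rho(x)$ for time $f(x)$ and interpolating along orbits gives a local homeomorphism between the suspensions of $\Sigma_H$ and $\Sigma_G$. The number of preimages of a point, or \textbf{degree}, is locally constant and flow invariant.

We call $\rho$ an \textbf{equivalence} if the degree is one everywhere. In that case the inverse homeomorphism gives an equivalence $\rho'$ such that $\rho'\rho(x)$ is always a shift of $x$.

\begin{proposition}\label{prop:germs}
Two geometric types have equivalent germs if and only if there is an equivalence between their oriented covers.
\end{proposition}

\begin{proof}
Suppose the germs are equivalent. Restrict the homeomorphism to the squares of the first type and slide along orbits into the squares of the second. Near each point of the invariant set this is a local homeomorphism. It preserves local stable and unstable segments, since these consist of the points whose orbits stay close in forward or backward time. So on small boxes it is a product of monotone maps. These maps commute with holonomy, so they lift to a locally increasing map of oriented covers. This is a covering that is bijective on aperiodic orbits, hence an equivalence.

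Conversely, let $\rho$ be an equivalence. Refine the first Markov partition so that each $\rho(Q_u)$ is a small box, $f$ is constant on each $Q_u$, and $n$ is constant on each $[e]$. Perturb $f$ so that its values on different $\Gamma$-orbits of vertices are distinct modulo $1$. In the second flow, take the convex hull of each $\rho(Q_u)$ and flow it for time $f$. The resulting transverse rectangles are disjoint.

For each edge $e$, the flow carries the horizontal strip spanned by $\rho[e]$ onto the vertical strip spanned by $\rho\sigma[e]$. It meets no rectangle on the way, because hulls of boxes meet only if the boxes do. Thus both germs are suspensions of piecewise affine product maps of the same geometric type.

These maps are conjugate near their invariant sets. In each coordinate, first extend the conjugacy of Cantor sets beyond the finitely many outer endpoints, using that any two contractions of a half-line are conjugate. Then extend over the finitely many gaps between strips, and spread it over the remaining gaps by the dynamics.
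\end{proof}

\section{Rectangles}\label{sec:rect}

An equivalence need not take $Q_u$ into a single square. In this section we describe the larger rectangles that arise.

\subsection{Definitions}

\begin{definition}[Rectangles]
A \textbf{rectangle} is a locally increasing map $R\colon A\times B\to\Sigma_G$, where $A,B\subset\mathbb R$ are Cantor sets, all of whose rows and columns can be straightened. A \textbf{straightening} of the row $A\times\{y\}$ is an increasing homeomorphism onto a horizontal segment of the form $x\mapsto\sigma^{k(x)}R(x,y)$, with continuous \textbf{exponent} $k$. Straightenings of columns are defined similarly.

We identify rectangles that differ by increasing homeomorphisms of $A$ and $B$ and by a locally constant power of $\sigma$.
\end{definition}

A straightening is unique up to a constant power of $\sigma$. Indeed, the difference of two exponents is locally constant, and it agrees at the two ends of each gap because neighbors are aperiodic.

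Boxes are rectangles, as are restrictions of rectangles to products of clopen intervals. Two rectangles that overlap in a terminal and an initial strip glue to a rectangle. A covering $\rho$ takes rectangles to rectangles, since on a horizontal segment $\rho\sigma^k$ is a straightening of $\rho$ for large $k$, and symmetrically for vertical segments.

The \textbf{cross} at a corner consists of the row and the column through it, straightened with the same exponent at that corner.

\subsection{Sweeps}
A \textbf{state} is a pair $\alpha,\beta\in\Sigma_v^-$ such that $[\alpha,\beta]$ is clopen and the last edge of $\alpha$ is strictly left of the last edge of $\beta$. Its \textbf{slab} is the box $[\alpha,\beta]\times\Sigma_v^+$.

\begin{definition}[Rules]
A \textbf{rule} consists of finite paths $u_1\mid\cdots\mid u_k$ and $u'_1\mid\cdots\mid u'_k$ with $u_j/u'_j$ for all $j$, such that $u_1,u_k$ have different last edges and so do $u'_1,u'_k$. It acts on pairs of finite or left-infinite paths by
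\[
(\gamma u_1,\delta u_k)\mapsto(\gamma u'_1,\delta u'_k).
\]
\end{definition}

\begin{lemma}\label{lem:sweep}
\begin{enumerate}
\item[(a)] Every rectangle is a stack of finitely many slabs, with the first truncated above and the last truncated below, in which consecutive states differ by a rule. Conversely, every such stack is a rectangle.
\item[(b)] Two rules that apply to the same pair have the same effect on it. The same holds for rules applied backward.
\item[(c)] If the cross of $R'$ at some corner has the same vertex as the corresponding cross of $R$ and is contained in it, then $R'$ is a subrectangle of $R$ at that corner.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Straighten a row so that its endpoints last differ at index $-1$. It is then $[\alpha,\beta]\times\{\xi\}$ for a state $(\alpha,\beta)$. Cover it by finitely many consecutive product charts, shifted by the same exponents. On nearby rows, the facing endpoints of consecutive charts are neighbors up to a shift. This shift is trivial, since each of the two points determines the index at which it differs from its neighbor. So the heights in the charts agree, and the nearby rows form a box $[\alpha,\beta]\times B'$.

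By compactness the rectangle is a finite stack of such boxes. If one ends at a height other than $\Bt$, then the lower neighbors of its last row lie in the same slab, so it merges with the next box. The same holds if one begins at a height other than $\Tp$. This gives the slabs.

Consider a slab other than the last. Each point of $[\alpha,\beta]\times\{\Bt\}$ has a lower neighbor. By compactness, $[\alpha,\beta]$ is covered by consecutive cylinders $*u_j$ such that each $u_j$ contains an edge that is not a bottom edge. On $*u_j$, passing to the lower neighbor changes nothing before $u_j$. By uniqueness of straightenings, it takes $\gamma u_j.\Bt$ to the point $\gamma u'_j.\Tp$ of the next slab, with $u'_j$ independent of $\gamma$. The paths $u_j,u'_j$ form a rule. Conversely, a rule identifies the two intervals by $\gamma u_j\mapsto\gamma u'_j$, and the resulting columns can be straightened because $u_j/u'_j$.

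(b) A pair $(a,b)$ of finite paths gives the state $(\Lf\,a,\Rt\,b)$. The top row of the next slab consists of the lower neighbors of the bottom row of this one. It has only one straightening whose endpoints last differ at index $-1$. The backward case is symmetric.

(c) By symmetry, consider the top left corner. Replace $R$ by the subrectangle with the same cross as $R'$. The top row determines the first state and its initial height. Then (b) determines the later states and the cylinders they contribute to the left column. The left column determines where to stop.
\end{proof}

\subsection{Frames}
Straighten the top and bottom rows of $R$ with large exponents, and the left and right columns with very negative exponents. The four sides become
\[
[\Lf\,a,\Rt\,b].\Tp,\quad [\Lf\,a',\Rt\,b'].\Bt,\quad
\Lf.[a\,\Tp,a'\,\Bt],\quad \Rt.[b\,\Tp,b'\,\Bt].
\]
Here $a,b,a',b'$ are finite paths, whose lengths are the differences of the two exponents at the four corners. We call $(a,b,a',b')$ a \textbf{frame} of $R$. It determines $R$ by Lemma \ref{lem:sweep}(c).

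Making the exponents more extreme gives an \textbf{extension} $(lat,\,rbt,\,la's,\,rb's)$, where $l,r,t,s$ consist of left, right, top, and bottom edges respectively. Any two frames of $R$ have a common extension.

By Lemma \ref{lem:sweep}(a), every sufficiently extended frame has the form
\begin{equation}\label{eq:frame}
(a_0d,\ b_0d,\ a_md',\ b_md').
\end{equation}
Here $(\Lf\,a_0,\Rt\,b_0)$ is a state, each $(a_{s+1},b_{s+1})$ is obtained from $(a_s,b_s)$ by a rule, and $d\,\Tp$ is above $d'\,\Bt$ if $m=0$. Conversely, every quadruple of paths of this form is a frame. We call the sequence $(a_s,b_s)$ the \textbf{sweep}. Note that $a_s/a_{s+1}$ and $b_s/b_{s+1}$.

\section{Markov rectangles}\label{sec:markov}

Fix an equivalence $\rho\colon\Sigma_H\to\Sigma_G$. Its restrictions to the boxes $[e]$ are the \textbf{Markov rectangles}. In this section we show that their sweeps use boundedly many rules, change direction boundedly often, and consist of sparse words. All bounds are independent of $\rho$. Let $\nu$ and $\eta$ be the numbers of vertices and edges of $G$.

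\subsection{Useful lemmas about rows}

\begin{lemma}\label{lem:nest}
Let $I$ be a straightened row of a Markov rectangle. Suppose it lies in the horizontal leaf of a point $p=\sigma^qp$, where $q>0$, and meets $\sigma^qI$. Then $\sigma^qI\subset I$ and $p\in I$.
\end{lemma}

\begin{proof}
Let $\lambda\colon I'\to I$ be the straightening, where $I'$ is a full row of a square of $H$. The intersection $I\cap\sigma^qI$ is a segment, so there is an aperiodic $z$ with $z,\sigma^qz\in I$. Since $\rho$ is injective on orbits, the preimages of these points are $y$ and $\sigma^ky$ for some $k\ne0$.

If $k>0$, then $\sigma^kI'$ lies in a single row and meets $I'$, so $\sigma^kI'\subset I'$. Both $\lambda$ and $\lambda\sigma^k$ straighten $\rho$ on $I'$. Evaluating at $y$ gives $\lambda\sigma^k=\sigma^q\lambda$, so $\sigma^qI\subset I$. Since $\sigma^q$ contracts the leaf toward $p$, we get $p\in I$. If $k<0$, the same argument gives $\sigma^{-q}I\subset I$, which is impossible.
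\end{proof}

Call a rule \textbf{short} if its paths have length at most $6\nu$. There are boundedly many short rules.

\begin{lemma}\label{lem:short}
Consecutive states of a Markov rectangle differ by a short rule.
\end{lemma}

\begin{proof}
Let $I=[\alpha,\beta]\times\{\Bt\}$ be the bottom row of a slab other than the last. Suppose that some $\gamma\in[\alpha,\beta]$ ends with $3\nu$ bottom edges. Then $\gamma$ ends with $U^2$ for a cycle $U$ of bottom edges, and $\Bt=U^\infty$. The interval $[\alpha,\beta]$ also contains a point outside $*U$. So it contains an endpoint $\zeta$ of $*U$ and the corresponding endpoint $\zeta U$ of $*U^2$. By Lemma \ref{lem:nest}, $I$ contains a periodic point. This is impossible, since every point of $I$ has a lower neighbor.

So in the proof of Lemma \ref{lem:sweep} we can take $|u_j|=3\nu$. Symmetrically, no path in the next interval ends with $3\nu$ top edges. By \eqref{eq:adjacent}, $|u'_j|\le6\nu$.
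\end{proof}

\subsection{Pivots}
A \textbf{left extension} of a box $O$ is a rectangle whose rightmost strip is identified with $O$. We index its rows by the heights of $O$, and straighten them to contain the rows of $O$. By Lemma \ref{lem:sweep}(c), any two left extensions of $O$ are nested.

\begin{definition}[Pivots]
A periodic point $p$ is a \textbf{pivot} if some box containing $p$ has a sequence of left extensions with the following property. No one segment contains all their rows at the height of $p$, but at each other height some segment contains all their rows.
\end{definition}

The property survives shrinking the box. Hence shifts and equivalences take pivots to pivots.

\begin{lemma}\label{lem:onepivot}
Each square $Q_v$ contains at most one pivot. Consequently, so does each Markov rectangle.
\end{lemma}

\begin{proof}
Let $p\in Q_v$ be a pivot. Restrict its box to a thin horizontal strip and apply a large power of $\sigma$ fixing $p$. This produces a box of full height in $Q_v$. After gluing, we may take the box to be $Q_v$ itself.

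Suppose $p'\in Q_v$ is another pivot. It has a different height. At the height of $p$, one of the extensions for $p$ is longer than all the extensions for $p'$. So it contains them all. Then one segment contains all their rows at the height of $p'$, a contradiction. For the second statement, apply the first to $H$.
\end{proof}

\subsection{Sweeps change direction boundedly often}
Fix a Markov rectangle with sweep $(a_s,b_s)$, $0\le s\le m$. We study the words $b_s$. By reflection, everything applies equally to the $a_s$.

Call a word $c$ \textbf{inner} if it is a proper prefix of some $b_s$, but not a prefix of $b_0$ or $b_m$. Its \textbf{depth} is the maximum of $|b_s|-|c|$ over the $b_s$ that extend it. The cylinders of these $b_s$ partition $c*$. So their slabs form a subrectangle $R_c$ with right side $\{\Rt\,c\}\times\Sigma_v^+$, where $c$ ends at $v$.

Straighten the rows of $R_c$ to end on this side. The endpoints of each row differ at a nonnegative index, so the row continues past the left side of $Q_v$. By Lemma \ref{lem:sweep}(c), $R_c$ and $Q_v$ glue to a left extension of $Q_v$. Let $z_c(\xi)$ be the left endpoint at height $\xi$. If $cd$ is also inner, then
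\begin{equation}\label{eq:scale}
z_{cd}(\xi)=\sigma^{|d|}z_c(d\xi).
\end{equation}

An \textbf{exit} is a path that winds at least once around an embedded cycle and leaves it with its last edge.

\begin{lemma}\label{lem:inner}
Suppose that $c$ and $cd$ are inner.
\begin{enumerate}
\item[(a)] If $d$ is a nonempty loop, then $R_c$ contains the periodic point $d^{-\infty}.d^\infty$.
\item[(b)] The path $d$ is a product of at most $\eta$ paths, each consisting of a path along one embedded cycle followed by fewer than $\nu$ edges. It contains at most $2\eta$ disjoint exits.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $I$ be the row of $R_c$ at height $d^\infty$. Then $\sigma^{|d|}I$ is the row of $R_{cd}$ at that height. Both contain $\Lf.d^\infty$, so Lemma \ref{lem:nest} applies.

(b) In (a) we also have $\sigma^{|d|}I\subset I$, so the last edge of $cd$ is weakly left of the last edge of $c$. Apply this to the loops contained in an arbitrary $d$. Each time $d$ returns to a vertex, it enters by the same edge as before or by one further left. Cutting before each change gives at most $\eta$ paths, in each of which a vertex is always entered by the same edge.

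Read backward, such a path is periodic from its first repeated vertex on. So it has the stated form and cannot contain two disjoint exits. Finally, at most one of a family of disjoint exits crosses each cut.
\end{proof}

\begin{lemma}\label{lem:makepivot}
Given $h$, one can compute $n$ with the following property. Let $U$ be an embedded cycle such that $c,cU,\dots,cU^n$ are inner. If $R_{cU^k}\setminus R_{cU^{k+1}}$ has at most $h$ slabs for each $k<n$, then $p=U^{-\infty}.U^\infty$ is a pivot.
\end{lemma}

\begin{proof}
Let $q=|U|$, let $U$ be based at $v$, and let $P_k$ be the left extension of $Q_v$ given by $R_{cU^k}$. We will continue the sequence $P_k$ to all $k<0$. The heights outside $U*$ form an upper and a lower interval. We treat the upper one, assuming it is nonempty.

Consider a left extension of a box $\Sigma_v^-\times[\Tp,\xi]$, where $\xi$ is below $U\,\Tp$. Let $z$ be its left endpoint at height $\Tp$, and let $\sigma^{-q}g(z)$ be its left endpoint at height $U\,\Tp$. Since left extensions are nested, this defines a strictly increasing partial map $g$ of a horizontal leaf. By \eqref{eq:scale}, the points $z_k=z_{cU^k}(\Tp)$ satisfy $z_{k+1}=g(z_k)$. So they form a monotone sequence.

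At most $h$ short rules lead from the first slab of $R_{cU^k}$ to the first slab of $R_{cU^{k+1}}$. The last of them changes the right word within its first $|cU^{k+1}|$ letters. So all right words along the way have length at most $|cU^k|+7\nu(h+1)$. Hence there is $N$, computable from $h$, such that $z_k$ agrees with $\Tp$ from index $N$ on, and these rules do not read the letters of $z_k$ before index $-N$.

Let $\mc Z_k$ be the cylinder of points agreeing with $z_k$ from index $-N$ on. We consider only those points of a cylinder whose far past consists of left edges, since only they can be left endpoints. The same rules apply with $z_k$ replaced by any point of $\mc Z_k$. So $g$ is defined on $\mc Z_k$, where it replaces one right-infinite suffix by another. Thus $g(\mc Z_k)$ is a cylinder.

The $\mc Z_k$ lie to the left of $Q_v$ and belong to a family of disjoint intervals whose size is computable from $h$. If $n$ exceeds this size, monotonicity gives a $k<n$ such that $z_k$ and $z_{k+1}$ both lie in $\mc Z=\mc Z_k$. Then $\mc Z$ and $g(\mc Z)$ meet, so they are nested.

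Suppose $g(\mc Z)\subset\mc Z$. By induction and Lemma \ref{lem:sweep}(c), the left endpoint of $P_k$ at height $U^j\,\Tp$ is $\sigma^{-jq}g^j(z_k)$. So for every $j$, the endpoints of that row differ at an index at least $jq$. This is impossible, since $P_k$ has finitely many slabs.

Therefore $\mc Z\subset g(\mc Z)$. The points $z_j=g^{j-k}(z_k)$ are defined and lie in $\mc Z$ for all $j\le k$. Each is the corner of a left extension over the upper interval. All these extensions are produced by the same rules, so at each height their rows lie in one segment. The same construction applies to the lower interval.

We now build $P_j$ for $j<0$ by downward induction. Discard the part of $P_{j+1}$ to the right of $*U\times\Sigma_v^+$ and apply $\sigma^{-q}$. This gives a left extension of $\Sigma_v^-\times U*$. Since $g(z_j)=z_{j+1}$, it agrees with the upper extension for $z_j$ where their heights overlap. The same holds for the lower extension. Let $P_j$ be the union.

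Every height other than $U^\infty$ is $U^i\xi$ with $\xi$ in the upper or lower interval. So at that height the rows of all the $P_j$ lie in one segment. At height $U^\infty$ the left endpoints are $\sigma^{jq}z_c(U^\infty)$. Since $z_c(U^\infty)\ne p$, they leave every segment as $j\to-\infty$.
\end{proof}

\begin{proposition}\label{prop:deep}
There is a bounded $B$ such that $R_c$ contains a pivot whenever $c$ is an inner word of depth at least $B$.
\end{proposition}

\begin{proof}
Put $B_0=1$. Given $B_i$, let $h$ be the number of paths of length at most $\nu+B_i$, and take $n$ from Lemma \ref{lem:makepivot}. Choose $B_{i+1}$ so that every path $d$ as in Lemma \ref{lem:inner}(b) of length $B_{i+1}-1$ contains $U^{n+1}$ for an embedded cycle $U$.

Suppose $c$ has depth at least $B_{i+1}$ and $R_c$ contains no pivot. Then there is an inner word $cd_1U^{n+1}$. Put $c'=cd_1U$. By Lemmas \ref{lem:inner}(a) and \ref{lem:makepivot}, some $R_{c'U^k}\setminus R_{c'U^{k+1}}$ has more than $h$ slabs. One of them has $|b_s|>|c'U^k|+\nu+B_i$. Let $c''$ be the shortest prefix of $b_s$ that is not a prefix of $c'U^\infty$. It is inner, its depth is at least $B_i$, and the path from $c$ to $c''$ ends with an exit.

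Let $B=B_{2\eta+1}$. If the proposition failed, iterating this step would give $2\eta+1$ disjoint exits, contradicting Lemma \ref{lem:inner}(b).
\end{proof}

\begin{corollary}\label{cor:turns}
There is a bounded $D$ such that $\{0,\dots,m\}$ splits into at most eight intervals with the following property. For $s$ and $s+D$ in one interval, $|a_{s+D}|-|a_s|$ and $|b_{s+D}|-|b_s|$ are nonzero, with signs depending only on the interval.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:onepivot} the rectangle has at most one pivot. Let $s_*$ be the index of its slab, or $0$ if there is none. By Proposition \ref{prop:deep}, every inner word of depth at least $B$ is a prefix of $b_{s_*}$.

For $s\le s_*$, let $\ell_s$ be the length of the longest prefix that $b_s$ shares with $b_0$ or $b_{s_*}$. Any prefix shared with $b_m$ is also shared with $b_{s_*}$, so $0\le|b_s|-\ell_s\le B$. As $s$ increases, the prefix shared with $b_0$ weakly shrinks and the prefix shared with $b_{s_*}$ weakly grows. So $[0,s_*]$ splits into two intervals, on each of which $\ell_s$ is monotone and is realized by the same one of the two words. The $b_s$ are distinct, so $\ell_s$ takes each value boundedly often there. Hence it changes by more than $B$ in a bounded number of steps.

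Argue likewise for $s\ge s_*$ and for the $a_s$, and take the common refinement.
\end{proof}

\subsection{Corners are sparse}

\begin{proposition}\label{prop:sparse}
Every finite factor of a corner of a Markov rectangle is sparse. So are all the words $a_s,b_s$ in its sweep.
\end{proposition}

\begin{proof}
Call a path \emph{extreme} if its edges are all left, all right, all top, or all bottom edges. We will mark boundedly many positions in the corners so that every non-extreme factor has an occurrence containing a mark. Apart from the extreme factors, this is a string attractor in the sense of \cite{KP18}.

Let $\mc C$ be the set of all shifts of aperiodic corners. It has boundedly many orbits, and we choose for each orbit a Markov rectangle having it as a corner. Periodic corners have only extreme factors.

The right neighbor of a right corner in $\mc C$ lies in $\mc C$. It suffices to check this in $H$. The first edge of $\Rt\,e\,\Tp$ that is not a right edge occurs at or after $e$, so its right neighbor has the form $\Lf\,e'\,\Tp$. The same holds with $\Bt$ in place of $\Tp$. Symmetrically, the lower neighbor of a bottom corner in $\mc C$ lies in $\mc C$.

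For $x\in\mc C$, define $x^{\rightarrow}$ to be its right neighbor if $x$ is a right corner. Otherwise let it be the other end of the horizontal side through $x$ of the chosen rectangle. Define $x^{\downarrow}$ similarly. Let $i(x)$ be the last index where $x$ and $x^\rightarrow$ differ, and $j(x)$ the first index where $x$ and $x^\downarrow$ differ. Mark these two positions.

Let $w$ be a non-extreme factor of length $n$. Only finitely many $x\in\mc C$ read $w$ on $[0,n)$. Choose one such that no other is weakly to its right and weakly below it. Then $i(x)\ge0$ and $j(x)<n$, since otherwise $x^\rightarrow$ or $x^\downarrow$ would also read $w$. So either this occurrence contains a mark, or $j(x)<0$ and $i(x)\ge n$. In the latter case $x$ is a top left corner, because $w$ is not extreme. Thus $x,\sigma x,\dots,\sigma^{n-1}x$ lie in the finite set
\[
\mc M=\{x\in\mc C\mid x\text{ is a top left corner and }j(x)<0\le i(x)\}.
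\]
Each orbit meets $\mc M$ in an interval of times.

We claim that no point of $\mc M\cap Q_v$ is strictly right of and strictly below another such point $x$. The two sides through $x$ run out of $Q_v$. By Lemma \ref{lem:sweep}(c), the rectangle $\rho|_{[e]}$ with corner $x$ contains the whole box to the right of and below $x$. A counterexample would therefore give a point of $[e]$, on neither its top nor its left side, of the form $\sigma^k(\Lf.e'\,\Tp)$. But such a point is on the top side if $k\ge0$ and on the left side if $k\le0$.

So $\mc M\cap Q_v$ is linearly ordered from bottom left to top right. Write $x^+$ for the successor of $x$. Call $x$ \emph{regular} if $x^+$ exists and has the same edge at index $0$, both $\sigma x$ and $\sigma(x^+)$ lie in $\mc M$, and $(\sigma x)^+=\sigma(x^+)$.

Boundedly many points are irregular. The first condition fails at most once for each edge, and the second at most twice for each orbit. If only the third fails, there is a point $y\in\mc M$ between $\sigma x$ and $\sigma(x^+)$. Then $\sigma^{-1}y$ lies between $x$ and $x^+$, so $y$ is the first point of its orbit in $\mc M$. This happens at most once for each orbit. Mark index $0$ in every irregular point.

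Among the $x$ that read $w$ with $x,\dots,\sigma^{n-1}x\in\mc M$, take the last in the linear order. If these $n$ points were all regular, then $x^+$ would be a later one. So this occurrence contains a mark, as required.

There are at most $4\nu$ extreme paths of each length, so (S1) follows. For (S2), consider a run of a corner together with the letter on each side of it. If this word is extreme, its length is bounded by Fine--Wilf, since all but $\nu$ edges of an extreme path follow one embedded cycle. Otherwise the same word occurs as a run containing or adjacent to a mark, and \eqref{eq:tworuns} applies. Runs touching the ends of a finite factor are also covered by \eqref{eq:tworuns}.

Finally, by Lemma \ref{lem:inner}(b), each $b_s$ is a prefix of $b_0$ or $b_m$ followed by boundedly many single edges and paths along embedded cycles. So it is sparse, and symmetrically so is $a_s$.
\end{proof}

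\section{Deciding equivalence}\label{sec:decide}

In this section we construct systems whose solutions describe the equivalences $\Sigma_H\to\Sigma_G$. We may assume that every vertex of $H$ is a \textbf{split}, with one incoming and two outgoing edges, or a \textbf{merge}, with two incoming and one outgoing. To arrange this, replace each vertex of the geometric type by a tree of merges followed by a tree of splits, and erase bivalent vertices. The germ does not change.

\subsection{Encoding sweeps}
Take $D$ from Corollary \ref{cor:turns} and put $N=6\nu D+1$. A \textbf{stride} is a sequence of $D$ short rules. Applied forward or backward, it involves only the last $N$ letters of each word. A \textbf{phase} is a sequence of strides that all lengthen or all shorten the left word, and that all lengthen or all shorten the right word. By Lemma \ref{lem:short} and Corollary \ref{cor:turns}, the sweep of a Markov rectangle consists of at most eight phases and boundedly many single short rules.

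A single rule is described by word equations. Consider a phase that shortens the left word and lengthens the right word. Each of its strides is a replacement of suffixes
\[
(cu,\,w)\mapsto(u^*,\,c'w^*),
\]
where $u,w,u^*,w^*$ have length $N$, the words $c,c'$ are nonempty, and the stride does not read $c$. Regard $z=(u,w,u^*,w^*,c,c')$ as a new letter. There are boundedly many such letters. Allow a letter to follow $z$ if its first two entries are $u^*,w^*$. Let $\varphi$ be the antimorphism $z\mapsto c$ and $\psi$ the morphism $z\mapsto c'$. The phases of this kind are exactly the transitions
\[
(X\varphi(Z)u,\ Yw)\mapsto(Xu^*,\ Y\psi(Z)w^*),
\]
where $Z$ is an allowed word, $u,w$ come from its first letter, and $u^*,w^*$ from its last.

Both $\varphi$ and $\psi$ are decodable. By Lemma \ref{lem:sweep}(b), the pair $(u,w)$ determines $|c|$, and together with $c$ it determines $z$. Running the stride backward, $(u^*,w^*)$ determines $|c'|$, and together with $c'$ it determines $z$.

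The other three kinds of phase are encoded in the same way. One is symmetric to the above. If both words lengthen, each letter has at most one allowed successor. If both shorten, it has at most one allowed predecessor.

\subsection{Construction of the systems}

\begin{construction}\label{con:system}
For each edge $e$ of $H$, take two quadruples $F_e^-$ and $F_e^+$ of unknown paths in $G$, associated to its initial and terminal vertices. Impose the following.
\begin{enumerate}
\item Each $F_e^\pm$ has the form \eqref{eq:frame}, with a sweep made of at most eight phases and boundedly many single short rules, as above.
\item $F_e^-$ and $F_e^+$ have a common extension. Let $t_e^\pm$ be the path of top edges appended to $F_e^\pm$.
\item At a split with incoming edge $e$ and outgoing edges $f$ above $f'$,
\[
F_e^+=(a,b,a',b'),\quad F_f^-=(a,b,c,d),\quad F_{f'}^-=(c',d',a',b'),\quad c/c'.
\]
\item At a merge with incoming edges $e$ left of $e'$ and outgoing edge $f$,
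\[
F_f^-=(a,b,a',b'),\quad F_e^+=(a,c,a',d),\quad F_{e'}^+=(c',b,d',b'),\quad c\mid c'.
\]
\item For $\gamma\in\Gamma$, the frame $F^\pm_{\gamma e}$ is the reflection of $F_e^\pm$ by $\gamma$.
\item Let $e$ range over the edges on top cycles of $H$. Every top cycle of $G$ is reached by following top edges from the end of the first entry of some $F_e^-$. Moreover, $\sum_e(|t_e^-|-|t_e^+|)$ is the total length of the top cycles of $G$.
\end{enumerate}
\end{construction}

These conditions form a computable finite disjunction of systems. Equations between products reduce to the form $X=YZ$ with auxiliary variables. The relations $c/c'$ and $c\mid c'$ are expressed by \eqref{eq:adjacent}. The condition that $d\,\Tp$ is above $d'\,\Bt$ says that one of $d,d'$ is a prefix of the other, or that they first differ in the correct order. Condition (5) uses permutations of the alphabet, which are decodable. The first part of (6) is regular. For the second, send every letter of $t_e^\pm$ to one new letter and write a word equation. This morphism is decodable because a top edge has only one top successor.

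\begin{proposition}\label{prop:system}
Construction \ref{con:system} has a solution if and only if there is an equivalence $\Sigma_H\to\Sigma_G$. Every solution is sparse.
\end{proposition}

\begin{proof}
We first interpret (6). Suppose $\rho$ is a covering, and the $F_e^\pm$ are frames of $\rho|_{[e]}$ which use the same straightenings along shared sides at each vertex. Let $k_e^\pm$ be the exponents of their top rows. If $f$ is the top edge following $e$, then $n(x)=k_e^+(x)-k_f^-(\sigma x)$ on the top row of $[e]$. Also $k_e^+-k_e^-=|t_e^-|-|t_e^+|$. So the sum in (6) is the sum of $n$ along the top cycles of $H$.

The points of top cycles are those with nothing above them in their vertical leaves. Hence the top cycles of $H$ form the full preimage of the top cycles of $G$. The sum in (6) is therefore the total length of the latter, weighted by degree. Thus (6) says exactly that each top cycle of $G$ has degree one. Every nonempty clopen invariant set contains a top cycle, since it contains a point with eventual future $\Tp$. So (6) holds if and only if $\rho$ is an equivalence.

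Now suppose that $\rho$ is an equivalence. At each vertex, one of the three Markov rectangles is the union of the other two. Choose sufficiently extreme straightenings of their sides, compatibly and $\Gamma$-equivariantly. The resulting frames satisfy (1)--(6).

Conversely, take a solution. By (1) and (2), $F_e^\pm$ are frames of a rectangle $R_e\colon A_e\times B_e\to\Sigma_G$. By (5) we may choose the $R_e$ equivariantly. By Lemma \ref{lem:sweep}(c), condition (3) identifies $R_f$ and $R_{f'}$ with complementary horizontal strips of $R_e$. Likewise (4) identifies $R_e$ and $R_{e'}$ with complementary vertical strips of $R_f$. These identifications define a homeomorphism $\tau$ of $\bigsqcup_e A_e\times B_e$, which changes the maps $R_e$ by locally constant shifts. The itinerary map of $\tau$ is onto $\Sigma_H$, and on each $A_e\times B_e$ it is a product of weakly increasing maps.

We claim that it is injective. Otherwise, by symmetry, two rows have the same forward itinerary, and hence so do two neighboring rows. Follow the upper one under $\tau$. We obtain rows of the rectangles, which we straighten to segments $I_0\subset I_1\subset\cdots$. The inclusions are proper at merges, so infinitely many are proper. Every point of every $I_k$ has a lower neighbor.

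The height of $I_k$ in its slab is a suffix of the height of $I_0$ in its slab, which is eventually periodic. So only finitely many rows occur. Hence $I_k=\sigma^qI_{k'}\subsetneq I_{k'}$ for some $k<k'$ and some $q$, necessarily positive. Then $I_{k'}$ contains a fixed point of $\sigma^q$. This contradicts the existence of its neighbor.

So the $R_e$ assemble to a covering $\rho$. By (6) it is an equivalence, and the $R_e$ are its Markov rectangles. We can therefore apply Proposition \ref{prop:sparse} to the given solution. Apart from the phase words $Z$ and the powers of a single letter, each variable is a product of boundedly many factors of corners and of words in sweeps. So it is sparse. The phase words are sparse by Lemma \ref{lem:decode}(b).
\end{proof}

\subsection{The algorithm}

\begin{theorem}\label{thm:main}
There is an algorithm which, given two geometric types without isolated leaves, decides whether their germs are equivalent.
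\end{theorem}

\begin{proof}
Form the systems of Construction \ref{con:system}. By Propositions \ref{prop:germs} and \ref{prop:system}, the germs are equivalent exactly when one of them has a solution. Moreover, all solutions are $K$-sparse for a computable $K$. By Theorem \ref{thm:words}, a shortest solution has total length at most a computable $L$. Test all assignments of total length at most $L$.
\end{proof}

\begin{corollary}\label{cor:main}
Each of the following is decidable:
\begin{itemize}
\item whether two one-dimensional saddle basic sets of nonsingular Smale flows on closed orientable 3-manifolds, given by geometric types, have equivalent germs;
\item whether their B\'eguin--Bonatti models are topologically equivalent;
\item whether two abstract templates of basic sets are related by split and slide moves.
\end{itemize}
\end{corollary}

\begin{proof}
The graph of a basic set is strongly connected. If it is a cycle, the basic set is a closed orbit, whose germ is classified by the product of the signs. Otherwise there are no isolated leaves and Theorem \ref{thm:main} applies.

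By \cite{BB02}, the germ of a saddle basic set has a unique model up to topological equivalence. The model also determines the germ, which gives the second item. For the third, the joining and splitting charts of a template give a geometric type. By \cite[Theorem 3.3]{Yu12}, two templates have equivalent germs if and only if they are related by a finite sequence of split and slide moves and their inverses.
\end{proof}

\section{Questions}\label{sec:questions}

\subsection{Embedded templates}
Templates in $S^3$ are usually considered up to moves and ambient isotopy. Is this finer relation decidable? One would have to determine which solutions of Construction \ref{con:system} extend over the complement.

\subsection{Isolated leaves and closed manifolds}
The saddle basic sets of a Smale flow, together with the orbits connecting them, can have isolated leaves when some of the basic sets are closed orbits. Our arguments do not cover that case. Can they be extended to decide orbit equivalence of nonsingular Smale flows on closed 3-manifolds?

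\subsection{Complexity}
Our bound $L$ comes from nested pigeonhole arguments and is very large. How many moves are needed to relate two equivalent templates of a given size?

\end{document}
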